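\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ksp}{K_0^{\mathrm{sp}}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cofinal}{Cof}
\DeclareMathOperator{\complete}{Comp}
\DeclareMathOperator{\dense}{Dense}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Image}{Im}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

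\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\title{The dense subcategories of an $n$-angulated category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that for every $n \geq 3$, the complete and dense
  $n$-angulated subcategories of an $n$-angulated category correspond
  bijectively to the cofinal subgroups of its Grothendieck group.  This
  settles the even case, left open by Bergh and Thaule; the restriction
  to cofinal subgroups is vacuous for odd $n$, and cannot be dropped
  for any even $n$.  We then remove the assumptions of completeness and
  density, and prove versions for higher exangulated categories and for
  tensor ideals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A subcategory of an additive category is dense if its direct summands
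exhaust the category.  By a theorem of Thomason \cite{Thomason}, a
dense triangulated subcategory of a triangulated category is determined
by its image in the Grothendieck group, and every subgroup arises as
such an image.

Bergh and Thaule carried this over to the \emph{$n$-angulated
categories} of Geiss, Keller and Oppermann \cite{GKO}.  They proved in
\cite[Theorem 4.6]{BerghThaule} that for odd $n$, the subgroups of
$K_0(\C)$ are in bijection with the dense $n$-angulated subcategories
of $\C$ which are \emph{complete}, that is, which have the ``$n-1$ out
of $n$'' property.  They left open whether there is a similar result
for even $n$.  Classifications of the same kind were later obtained for
categories with a (co)generator: by Matsui \cite{Matsui} for exact
categories, by Zhu and Zhuang \cite{ZhuZhuang} for extriangulated
categories, and by Haugland \cite{Haugland} for $d$-exangulated
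categories with $d$ odd.  In the extriangulated case, Enomoto and Saito
\cite{EnomotoSaito} replaced the generator by a cofinality condition on
the subgroups.  All these results concern sequences with an odd number
of terms.

In this paper, we classify the dense $n$-angulated subcategories for
every $n \geq 3$.  Following Enomoto and Saito, call a subgroup $H$ of
$K_0(\C)$ \emph{cofinal} if every object is a direct summand of an
object whose class lies in $H$.  Our main result, Theorem
\ref{thm:main}, shows that the complete and dense $n$-angulated
subcategories correspond bijectively to the cofinal subgroups.  For odd
$n$ all subgroups are cofinal, and this is the theorem of Bergh and
Thaule.  For even $n$ there is a dichotomy.  Either every element of
$K_0(\C)$ is the class of an object, and their statement holds
unchanged, or the complete and dense $n$-angulated subcategories form a
poset which is not the lattice of subgroups of any group.  Both cases
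occur for every even $n$, the first with an arbitrary Grothendieck
group.

Completeness is automatic for $n = 3$, but for $n \geq 4$ every nonzero
Krull--Schmidt $n$-angulated category has a dense $n$-angulated
subcategory which is not complete.  The main result covers such
subcategories as well.  For $n \geq 4$, a dense additive subcategory
which is stable under the suspension is $n$-angulated precisely when its
closure under direct complements is the subcategory defined by a cofinal
subgroup.  Density can also be dropped: the complete $n$-angulated
subcategories correspond to the pairs formed by a thick subcategory and
a cofinal subgroup of its Grothendieck group.

The same arguments classify the complete and dense subcategories of an
arbitrary $d$-exangulated category.  This removes both the parity
assumption and the (co)generator from Haugland's theorem, and extends
the theorem of Enomoto and Saito from $d = 1$ to all $d$, a possibility
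raised in \cite[Remark 3.21]{EnomotoSaito}.

The sections are arranged as follows.  In Section \ref{sec:gdieck}, we
fix notation, discuss cofinal subgroups, and show that the Euler
relation of an $n$-angle depends only on its first morphism.  In
Section \ref{sec:example}, we compute some examples.  Section
\ref{sec:classifying} contains the classification theorems, and Section
\ref{sec:even} their consequences for even $n$.  Finally, Sections
\ref{sec:exangulated} and \ref{sec:tensor} treat $d$-exangulated
categories and tensor ideals.

\section{The Grothendieck group and its cofinal subgroups}
\label{sec:gdieck}
All categories in this paper are essentially small, and all
subcategories are full and closed under isomorphisms.  A subcategory is
\emph{additive} if it contains $0$ and is closed under finite direct
sums; it need not be closed under direct summands.  We write $\N$ for
the monoid of non-negative integers.

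We first recall the setting of \cite{GKO}.  Fix an integer $n \geq 3$
and an additive category $\C$ with an automorphism $\Sigma$.  An
\emph{$n$-angulation} of $\C$ is a collection of sequences
\begin{equation*}
  A_\bullet \colon \quad A_1 \xrightarrow{\alpha_1} A_2
  \xrightarrow{\alpha_2} \cdots \xrightarrow{\alpha_{n-1}} A_n
  \xrightarrow{\alpha_n} \Sigma A_1,
\end{equation*}
called \emph{$n$-angles}, with the four properties below.  We refer to
$A_1, \dots, A_n$ as the \emph{terms} of $A_\bullet$.
\begin{itemize}
\item[\textbf{(N1)}] (a) The collection is closed under isomorphisms,
  direct sums and direct summands.  (b) It contains $X \xrightarrow{1}
  X \to 0 \to \cdots \to 0 \to \Sigma X$ for every object $X$.  (c)
  Every morphism is the first morphism of an $n$-angle.
\item[\textbf{(N2)}] The sequence $(\alpha_1, \dots, \alpha_n)$ is an
  $n$-angle if and only if $(\alpha_2, \dots, \alpha_n, (-1)^n \Sigma
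  \alpha_1)$ is.
\item[\textbf{(N3)}] A commutative square $(\varphi_1, \varphi_2)$
  between the first morphisms of two $n$-angles extends to a morphism
  $(\varphi_1, \dots, \varphi_n, \Sigma \varphi_1)$ of sequences.
\item[\textbf{(N4)}] The extension in (N3) can be chosen so that its
  mapping cone is an $n$-angle.
\end{itemize}
An \emph{$n$-angulated category} is a pair $(\C,\Sigma)$ together with
an $n$-angulation.  We use one standard consequence of (N1)--(N3), see
\cite{GKO}: if an $n$-angle is extended in both directions by means of
$\Sigma$, then the functors $\Hom_{\C}(X,-)$ and $\Hom_{\C}(-,X)$ take
it to long exact sequences.  Axiom (N4) is never needed as a
hypothesis, so our results also hold for pre-$n$-angulated categories.

For $1 \leq i \leq n-1$, let $T_i(X)$ be the sequence with $X
\xrightarrow{1} X$ in positions $i$ and $i+1$ and all other terms zero.
Let $T_n(X)$ be the sequence $\Sigma^{-1}X \to 0 \to \cdots \to 0 \to X
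\xrightarrow{1} X$.  These are $n$-angles by (N1) and (N2).

The \emph{split Grothendieck group} $\Ksp(\C)$ is the group completion
of the monoid of isomorphism classes of objects under direct sum.  We
denote the class of $X$ in this group by $\cl{X}$.  Thus $\cl{X} =
\cl{Y}$ if and only if $X \oplus Z \cong Y \oplus Z$ for some object
$Z$.  The \emph{Euler relation} of an $n$-angle $A_\bullet$ is the
element
\begin{equation*}
  \chi(A_\bullet) = \sum_{i=1}^n (-1)^{i+1} \cl{A_i}
\end{equation*}
of $\Ksp(\C)$.  Note that $\chi(T_i(X)) = 0$ for $1 \leq i \leq n-1$.

\begin{definition}
  \label{def:K0}
  Let $(\C,\Sigma)$ be an $n$-angulated category, and $R(\C)$ the
  subgroup of $\Ksp(\C)$ generated by the Euler relations.
  \begin{enumerate}
  \item The \emph{Grothendieck group} of $\C$ is $K_0(\C) =
    \Ksp(\C)/R(\C)$.  The class of $X$ in $K_0(\C)$ is denoted by
    $[X]$.
  \item The \emph{positive cone} is the submonoid $K_0^+(\C) = \{ [X]
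    \mid X \in \C \}$.
  \item A subgroup $H$ of $K_0(\C)$ is \emph{cofinal} if for every
    object $X$ there is an object $Y$ with $[X \oplus Y] \in H$.
  \end{enumerate}
\end{definition}

By \cite[Proposition 2.2]{BerghThaule}, this is the Grothendieck group
introduced by Bergh and Thaule.  Part (1) of the next result is also
taken from there.

\begin{proposition}
  \label{prop:elementary}
  Let $(\C,\Sigma)$ be an $n$-angulated category and $H$ a subgroup of
  $K_0(\C)$.
  \begin{enumerate}
  \item We have $[\Sigma X] = (-1)^n [X]$ for all $X$.  In particular,
    $H$ is cofinal if $n$ is odd.
  \item $H$ is cofinal if and only if every element of $K_0(\C)/H$ is
    represented by an object.
  \item If $H$ is cofinal, then it is generated by $H \cap K_0^+(\C)$.
  \item If $H$ is cofinal and $H' \leq H$ is a subgroup with $H/H'$
    torsion, then $H'$ is cofinal.
  \end{enumerate}
\end{proposition}

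\begin{proof}
  (1) Use the Euler relation of $T_n(\Sigma X)$.  For odd $n$ it gives
  $[X \oplus \Sigma X] = 0$.

  (2) The image of $K_0^+(\C)$ in $K_0(\C)/H$ is a submonoid which
  generates the group, and $H$ is cofinal exactly when this submonoid
  is closed under inverses.

  (3) Write an element of $H$ as $[X] - [Y]$, and choose $Z$ with $[Y
  \oplus Z] \in H$.  The element equals $[X \oplus Z] - [Y \oplus Z]$,
  and both of these classes lie in $H$.

  (4) If $[X \oplus Y] \in H$, then $[(X \oplus Y)^m] \in H'$ for some
  $m \geq 1$.
\end{proof}

For $n \geq 4$, an $n$-angle is not determined up to isomorphism by its
first morphism.  We end this section with a substitute, a version of
Schanuel's lemma.  It rests on the following well-known fact.

\begin{lemma}
  \label{lem:contractible}
  In a bounded contractible complex over an additive category, the
  direct sum of the terms of even degree is isomorphic to the direct
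  sum of the terms of odd degree.
\end{lemma}

\begin{proof}
  View the differential $\partial$ and a contracting homotopy $s$ as
  endomorphisms of the direct sum of all the terms.  Then $(\partial +
  s)^2 = 1 + s^2$ is invertible, because $s$ is nilpotent.  So
  $\partial + s$ is an automorphism, and it interchanges the even and
  the odd part.
\end{proof}

\begin{proposition}
  \label{prop:schanuel}
  If two $n$-angles $A_\bullet$ and $B_\bullet$ have the same first
  morphism, then
  \begin{equation*}
    A_3 \oplus B_4 \oplus A_5 \oplus \cdots \cong B_3 \oplus A_4 \oplus
    B_5 \oplus \cdots,
  \end{equation*}
  where the indices run up to $n$.  In particular, $\chi(A_\bullet) =
  \chi(B_\bullet)$.
\end{proposition}

\begin{proof}
  Let $\alpha$ be the common first morphism.  Axiom (N3) provides a
  morphism $\varphi \colon A_\bullet \to B_\bullet$ in which
  $\varphi_1$ and $\varphi_2$ are identities.  In the abelian category
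  of additive functors from $\C^{\mathrm{op}}$ to abelian groups, let
  $M$ be the cokernel of $\Hom_{\C}(-,\alpha)$ and $N$ the kernel of
  $\Hom_{\C}(-,\Sigma\alpha)$.  We have an exact sequence
  \begin{equation*}
    0 \to M \to \Hom_{\C}(-,A_3) \to \cdots \to \Hom_{\C}(-,A_n) \to N
    \to 0
  \end{equation*}
  and a similar one for $B_\bullet$, and $\varphi$ induces a map
  between them which is the identity on $M$ and $N$.  Hence the chain
  map $(\varphi_3, \dots, \varphi_n)$ from $A_3 \to \cdots \to A_n$ to
  $B_3 \to \cdots \to B_n$ becomes a quasi-isomorphism under the Yoneda
  embedding (for $n = 3$, by the Five Lemma).  Its mapping cone
  \begin{equation*}
    0 \to A_3 \to A_4 \oplus B_3 \to \cdots \to A_n \oplus B_{n-1} \to
    B_n \to 0
  \end{equation*}
  therefore becomes a bounded acyclic complex of projective functors.
  Such a complex is contractible.  Since the Yoneda embedding is fully
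  faithful, the cone is contractible in $\C$, and Lemma
  \ref{lem:contractible} applies.
\end{proof}

\section{Example: semisimple categories}
\label{sec:example}
In this section we show that for each even $n$, the positive cone may or
may not be the whole Grothendieck group.  Call an additive category
\emph{semisimple} if every morphism is isomorphic to one of the form
\begin{equation*}
  K \oplus I \xrightarrow{\mat{0 & 1\\ 0 & 0}} I \oplus Q.
\end{equation*}
Equivalently, the category is abelian and all its short exact sequences
split.  The following construction is standard.

\begin{lemma}
  \label{lem:semisimple}
  Let $\C$ be a semisimple category with an automorphism $\Sigma$.  The
  sequences $A_\bullet$ whose extensions in both directions are exact
  form an $n$-angulation of $\C$.  The subgroup $R(\C)$ is generated by
  the elements $\cl{X} - (-1)^n \cl{\Sigma X}$.
\end{lemma}

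\begin{proof}
  Axioms (N1)(a), (N1)(b) and (N2) are clear.  The morphism displayed
  above is the first morphism of $T_n(\Sigma K) \oplus T_1(I) \oplus
  T_2(Q)$, which gives (N1)(c).

  An exact sequence $A_\bullet$ is isomorphic to $\bigoplus_{i=1}^n
  T_i(I_i)$, where $I_i$ is the image of $\alpha_i$.  This proves the
  statement about $R(\C)$.  It also lets us write $A_i = I_{i-1} \oplus
  I_i$, with $I_0 = \Sigma^{-1} I_n$.  Write the terms of a second
  exact sequence as $B_i = J_{i-1} \oplus J_i$ in the same way.  A
  commutative square between the first morphisms induces maps $u_0
  \colon I_0 \to J_0$ on kernels and $u_2 \colon I_2 \to J_2$ on
  cokernels.  Put $u_n = \Sigma u_0$, and $u_i = 0$ for $2 < i < n$.
  Then the maps $\varphi_i = u_{i-1} \oplus u_i$ for $3 \leq i \leq n$
  extend the square, so (N3) holds.  Finally, (N4) holds because the
  mapping cone of any chain map between exact complexes is exact.
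\end{proof}

\begin{example}
  \label{ex:vect}
  Let $\C$ be the category of finite dimensional vector spaces over a
  field, with $\Sigma$ the identity.  If $n$ is odd, then $K_0(\C) =
  \Z/2\Z$.  If $n$ is even, then $K_0(\C) = \Z$ and $K_0^+(\C) = \N$.
  The cofinal subgroups are then the $m\Z$ with $m \geq 1$, and the
  zero subgroup is not cofinal.
\end{example}

At the other extreme we have the following result.  The construction
formally inverts an endofunctor, as in \cite{Heller}.  The way in which
it imposes relations is familiar from the $K$-theory of Cuntz--Krieger
algebras and purely infinite rings, cf.\ \cite{AGP}.

\begin{theorem}
  \label{thm:anygroup}
  Let $n \geq 4$ be an even integer and $G$ an abelian group.  Then
  there is a nonzero semisimple $n$-angulated category $\C$ with
  $K_0^+(\C) = K_0(\C) \cong G$.
\end{theorem}

\begin{proof}
  Choose an infinite set $J$ and a surjective map $j \mapsto g_j$ from
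  $J$ to $G$.  Let $\D$ be the category of $J$-graded vector spaces $X
  = \bigoplus_j X_j$ of finite total dimension over some field, and
  $S_j$ the one dimensional space in degree $j$.  Put $\pi(X) = \sum_j
  (\dim X_j) g_j \in G$.  The set of isomorphism classes in $\D$ has
  the cardinality of $J$.  We can therefore choose objects $W_j$ for $j
  \in J$, with $\pi(W_j) = 0$, such that every object $W$ with $\pi(W)
  = 0$ is isomorphic to one of them.  Define a faithful additive
  functor $F \colon \D \to \D$ by
  \begin{equation*}
    FX = X \oplus \bigoplus_{j \in J} X_j \otimes W_j,
  \end{equation*}
  where $X_j$ is regarded as an ungraded vector space.  Then $FS_j
  \cong S_j \oplus W_j$ and $\pi(FX) = \pi(X)$.

  Let $\C$ be the category whose objects are the pairs $(X,m)$ with $X
  \in \D$ and $m \in \Z$, and whose morphisms are given by
  \begin{equation*}
    \Hom_{\C}\left((X,m),(Y,l)\right) = \varinjlim_{t \gg 0}
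    \Hom_{\D}(F^{t+m}X, F^{t+l}Y).
  \end{equation*}
  It is additive, and nonzero since $F$ is faithful.  The rule
  $\Sigma(X,m) = (X,m+1)$ defines an automorphism, and $\Sigma(X,m)
  \cong (FX,m)$.  Every morphism in $\C$ is isomorphic to the image of
  a morphism in $\D$ under one of the additive functors $X \mapsto
  (X,-t)$.  Hence $\C$ is semisimple, and it is $n$-angulated by Lemma
  \ref{lem:semisimple}.

  If $(X,m) \cong (Y,l)$, then $F^{t+m}X \cong F^{t+l}Y$ for large $t$,
  and so $\pi(X) = \pi(Y)$.  The function $(X,m) \mapsto \pi(X)$ is
  additive on direct sums and invariant under $\Sigma$.  By Lemma
  \ref{lem:semisimple} it induces a homomorphism $K_0(\C) \to G$, and
  this maps $K_0^+(\C)$ onto $G$.

  It remains to prove injectivity.  Since $(S_j \oplus W_j,0) \cong
  \Sigma(S_j,0)$, we have $[(W_j,0)] = 0$ for all $j$.  An element of
  the kernel has the form $[(X,0)] - [(Y,0)]$ with $\pi(X) = \pi(Y)$.
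  Choose $j$ with $g_j = -\pi(X)$.  Then $X \oplus S_j \cong W_a$ and
  $Y \oplus S_j \cong W_b$ for some $a,b \in J$, and the element equals
  $[(W_a,0)] - [(W_b,0)] = 0$.
\end{proof}

\section{Classifying subcategories}
\label{sec:classifying}
We now turn to the classification theorems.  Throughout this section,
$n \geq 3$ is arbitrary and $(\C,\Sigma)$ is an $n$-angulated category.
A subcategory is \emph{$\Sigma$-stable} if it is closed under $\Sigma$
and $\Sigma^{-1}$.

\begin{definition}
  \label{def:sub}
  Let $\A$ be a subcategory of $\C$.
  \begin{enumerate}
  \item $\A$ is an \emph{$n$-angulated subcategory} if it is additive
    and $\Sigma$-stable, and every morphism in $\A$ is the first
    morphism of an $n$-angle with all terms in $\A$.
  \item $\A$ is \emph{thick} if it is an $n$-angulated subcategory
    closed under direct summands.
  \item $\A$ is \emph{dense} if for every $X \in \C$ there is an object
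    $Y \in \C$ with $X \oplus Y \in \A$.
  \item $\A$ is \emph{complete} if it contains all the terms of an
    $n$-angle as soon as it contains $n-1$ of them.
  \item If $\A$ is additive, then its \emph{complement closure} is
    \begin{equation*}
      \Abar = \{ X \in \C \mid X \oplus A \in \A \text{ for some } A
      \in \A \}.
    \end{equation*}
  \end{enumerate}
\end{definition}

In the situation of (1), the $n$-angles with all terms in $\A$ form an
$n$-angulation of $\A$, since the axioms other than (N1)(c) are
inherited from $\C$.  By \cite[Lemma 4.2]{BerghThaule}, this definition
is equivalent to \cite[Definition 4.1]{BerghThaule}.  We write $\Image
K_0(\A)$ for the image of $K_0(\A)$ in $K_0(\C)$.

For an additive subcategory $\A$, let $L(\A)$ be the subgroup of
$\Ksp(\C)$ generated by the elements $\cl{A}$ with $A \in \A$.  Clearly
$\Abar$ is additive, contains $\A$, and satisfies $L(\Abar) = L(\A)$.
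For a subgroup $H$ of $K_0(\C)$, put
\begin{equation*}
  \A_H = \{ X \in \C \mid [X] \in H \}.
\end{equation*}
This subcategory is additive, $\Sigma$-stable, complete and equal to
its complement closure.  It is dense if and only if $H$ is cofinal.

The proof in \cite{BerghThaule} represents every element of $K_0(\C)$
by an object, which Example \ref{ex:vect} rules out for even $n$.  We
compare the two subgroups $L(\A)$ and $R(\C)$ of $\Ksp(\C)$ instead.
The first lemma is the classical cofinality argument, cf.\ \cite[Lemma
2.2]{Thomason}.

\begin{lemma}
  \label{lem:cofinality}
  Let $\A$ be a dense additive subcategory of $\C$.  An object $X$
  belongs to $\Abar$ if and only if $\cl{X} \in L(\A)$.  Moreover, the
  natural map $\Ksp(\A) \to L(\A)$ is an isomorphism.
\end{lemma}

\begin{proof}
  If $X \in \Abar$, then $\cl{X} \in L(\A)$.  Conversely, suppose that
  $\cl{X} = \cl{A} - \cl{A'}$ with $A,A' \in \A$.  Then $X \oplus A'
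  \oplus Z \cong A \oplus Z$ for some $Z$.  By density we may enlarge
  $Z$ so that it belongs to $\A$, and this shows that $X \in \Abar$.
  Taking $X = 0$, we see that objects of $\A$ with equal classes in
  $\Ksp(\C)$ have equal classes in $\Ksp(\A)$.  This proves the second
  statement.
\end{proof}

Part (1) of the next lemma is a device used repeatedly in
\cite{BerghThaule}.  Part (2) is what allows us to do without
completeness.

\begin{lemma}
  \label{lem:padding}
  Let $\A$ be a dense subcategory of $\C$, let $C_\bullet$ be an
  $n$-angle, and let $1 \leq k < l \leq n$.
  \begin{enumerate}
  \item There are objects $X_k, \dots, X_{l-1}$ such that the $n$-angle
    \begin{equation*}
      C'_\bullet = C_\bullet \oplus T_k(X_k) \oplus \cdots \oplus
      T_{l-1}(X_{l-1})
    \end{equation*}
    has $C'_i \in \A$ for $k \leq i < l$.  It satisfies
    $\chi(C'_\bullet) = \chi(C_\bullet)$.
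  \item Suppose in addition that $\A$ is additive, that
    $\chi(C_\bullet) \in L(\A)$, and that $C_i \in \A$ whenever $i < k$
    or $i > l$.  Then the objects can be chosen so that all the terms of
    $C'_\bullet$ belong to $\A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Put $X_{k-1} = 0$, and for $i = k, \dots, l-1$ in turn use
  density to choose $X_i$ with $C_i \oplus X_{i-1} \oplus X_i \in \A$.

  (2) All the terms of $C'_\bullet$ except possibly $C'_l$ now belong
  to $\A$.  Since $\chi(C'_\bullet) \in L(\A)$, we get $\cl{C'_l} \in
  L(\A)$.  By Lemma \ref{lem:cofinality}, there is an object $A \in \A$
  with $C'_l \oplus A \in \A$.  Replace $X_{l-1}$ by $X_{l-1} \oplus
  A$.
\end{proof}

The next two lemmas relate completeness to the complement closure.  The
``only if'' part of the first is \cite[Lemma 4.3]{BerghThaule}.

\begin{lemma}
  \label{lem:complete}
  An $n$-angulated subcategory $\A$ of $\C$ is complete if and only if
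  $\Abar = \A$.
\end{lemma}

\begin{proof}
  The $n$-angle $T_1(X) \oplus T_2(A)$ has terms $X, X \oplus A, A, 0,
  \dots, 0$, so completeness implies $\Abar = \A$.

  Conversely, suppose that $\Abar = \A$, and let $C_\bullet$ be an
  $n$-angle with $n-1$ terms in $\A$.  Since $\A$ is $\Sigma$-stable,
  we may rotate and assume that these are $C_1, \dots, C_{n-1}$.  There
  is an $n$-angle with all terms in $\A$ and the same first morphism as
  $C_\bullet$.  Proposition \ref{prop:schanuel} then gives $C_n \oplus
  A \cong A'$ with $A,A' \in \A$, and so $C_n \in \Abar = \A$.
\end{proof}

\begin{lemma}
  \label{lem:relations}
  Let $\A$ be a dense additive subcategory of $\C$, and $H$ the image
  of $L(\A)$ in $K_0(\C)$.  Then $H$ is cofinal, and the following are
  equivalent:
  \begin{enumerate}
  \item $R(\C) \subseteq L(\A)$.
  \item $\Abar = \A_H$.
  \item $\Abar$ is complete.
  \end{enumerate}
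\end{lemma}

\begin{proof}
  The subgroup $H$ is cofinal because $\A_H$ contains the dense
  subcategory $\A$.  If (1) holds, then $L(\A)$ is the full preimage of
  $H$ in $\Ksp(\C)$, and (2) follows from Lemma \ref{lem:cofinality}.
  Clearly (2) implies (3).  Suppose that (3) holds, and let $C_\bullet$
  be an $n$-angle.  By Lemma \ref{lem:padding}(1), there is an
  $n$-angle with the same Euler relation whose first $n-1$ terms belong
  to $\A$.  Its last term then belongs to $\Abar$, and so
  $\chi(C_\bullet) \in L(\Abar) = L(\A)$.
\end{proof}

We need one further result, which recognizes the $n$-angulated
subcategories among the dense additive ones.

\begin{proposition}
  \label{prop:criterion}
  Let $\A$ be a dense, additive and $\Sigma$-stable subcategory of
  $\C$.  If $\A$ is an $n$-angulated subcategory, then $R(\C) \subseteq
  L(\A)$.  The converse holds if $n \geq 4$ or $\Abar = \A$.
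\end{proposition}

\begin{proof}
  Suppose that $\A$ is an $n$-angulated subcategory, and let
  $C_\bullet$ be an $n$-angle.  By Lemma \ref{lem:padding}(1), we may
  assume that $C_1,C_2 \in \A$ without changing $\chi(C_\bullet)$.
  Choose an $n$-angle $A_\bullet$ with all terms in $\A$ and the same
  first morphism.  Then $\chi(C_\bullet) = \chi(A_\bullet) \in L(\A)$
  by Proposition \ref{prop:schanuel}.

  Conversely, suppose that $R(\C) \subseteq L(\A)$.  Let $\alpha$ be a
  morphism in $\A$, and $C_\bullet$ an $n$-angle in $\C$ with first
  morphism $\alpha$.  If $n \geq 4$, then Lemma \ref{lem:padding}(2)
  applies with $k = 3$ and $l = n$.  It yields an $n$-angle with all
  terms in $\A$ whose first morphism is still $\alpha$.  If $n = 3$ and
  $\Abar = \A$, then $\cl{C_3} \in L(\A)$, and $C_3 \in \A$ by Lemma
  \ref{lem:cofinality}.
\end{proof}

We can now prove the main result.  For odd $n$, part (1) is
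\cite[Theorem 4.6]{BerghThaule}, by Proposition
\ref{prop:elementary}(1).  For $n = 3$ all triangulated subcategories
are complete, so the theorem accounts for every dense $n$-angulated
subcategory, whatever the value of $n$.

\begin{theorem}
  \label{thm:main}
  Let $n \geq 3$ be an integer and $(\C,\Sigma)$ an $n$-angulated
  category.  Write $\complete(\C)$ and $\dense(\C)$ for the sets of
  complete and of dense $n$-angulated subcategories, and
  $\cofinal\left(K_0(\C)\right)$ for the set of cofinal subgroups.
  \begin{enumerate}
  \item There are mutually inverse, inclusion preserving bijections
    \begin{equation*}
      \begin{array}{r@{\ }c@{\ }l}
        \complete(\C) \cap \dense(\C) & \longleftrightarrow &
        \cofinal\left(K_0(\C)\right)\\
        \A & \longmapsto & \Image K_0(\A)\\
        \A_H & \longmapsfrom & H.
      \end{array}
    \end{equation*}
  \item For every $\A \in \dense(\C)$, the map $K_0(\A) \to K_0(\C)$ is
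    injective, its image $H$ is cofinal, and $\Abar = \A_H$.
  \item Suppose that $n \geq 4$, and let $H$ be a cofinal subgroup.
    The dense $n$-angulated subcategories $\A$ with $\Image K_0(\A) =
    H$ are precisely the $\Sigma$-stable additive subcategories $\A$
    with $\Abar = \A_H$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We begin with (2).  Proposition \ref{prop:criterion} gives $R(\C)
  \subseteq L(\A)$, so by Lemma \ref{lem:relations} the subgroup $H$ is
  cofinal and $\Abar = \A_H$.  By Lemma \ref{lem:padding}(2) with $k =
  1$ and $l = n$, every Euler relation of $\C$ is that of an $n$-angle
  with all terms in $\A$.  The isomorphism $\Ksp(\A) \to L(\A)$ of
  Lemma \ref{lem:cofinality} therefore maps $R(\A)$ onto $R(\C)$.  Thus
  it identifies $K_0(\A)$ with the subgroup $L(\A)/R(\C)$ of $K_0(\C)$.

  Next we prove (1).  Let $H$ be cofinal.  Then $\A_H$ is dense,
  additive, $\Sigma$-stable, complete and equal to its complement
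  closure.  It is an $n$-angulated subcategory by Lemma
  \ref{lem:relations} and Proposition \ref{prop:criterion}, and $\Image
  K_0(\A_H) = H$ by Proposition \ref{prop:elementary}(3).  Conversely,
  let $\A \in \complete(\C) \cap \dense(\C)$ and $H = \Image K_0(\A)$.
  By (2) and Lemma \ref{lem:complete}, the subgroup $H$ is cofinal and
  $\A = \Abar = \A_H$.

  One direction of (3) is contained in (2).  For the other, let $\A$ be
  additive and $\Sigma$-stable with $\Abar = \A_H$.  Then $\A$ is
  dense, because $\A_H$ is dense and consists of direct summands of
  objects in $\A$.  Since $\Abar$ is complete, Lemma
  \ref{lem:relations} and Proposition \ref{prop:criterion} show that
  $\A$ is an $n$-angulated subcategory.  Finally, $L(\A) = L(\A_H)$,
  and so $\Image K_0(\A) = H$.
\end{proof}

\begin{remark}
  (1) Let $n \geq 4$, and suppose that $\C$ is a nonzero Krull--Schmidt
  category.  The objects which are zero or decomposable form a
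  $\Sigma$-stable additive subcategory $\A \neq \C$ with $\Abar = \C$.
  So $\A$ is a dense $n$-angulated subcategory which is not complete.
  For $n = 3$ the same subcategory is not triangulated, hence the
  assumption $n \geq 4$ in Theorem \ref{thm:main}(3) is necessary.

  (2) In Example \ref{ex:vect}, the dense additive subcategories
  correspond by dimension to the nonzero submonoids $M$ of $\N$.  For
  even $n$ they are all $n$-angulated.  For odd $n \geq 5$, the
  $n$-angulated ones are those for which the greatest common divisor of
  $M$ is $1$ or $2$.  In both cases, the complete ones among these are
  those of the form $M = m\N$.
\end{remark}

We end this section by removing the density assumption.  For an
additive subcategory $\A$, let $\add \A$ be the subcategory of all
direct summands in $\C$ of objects in $\A$.  The following lemma is
close to Lin's theorem on idempotent completions \cite{Lin}, but here
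idempotents need not split in $\C$.  We get around this with a device
from Klapproth's proof of the strong obscure axiom \cite[Section
2]{Klapproth}.

\begin{lemma}
  \label{lem:thick}
  If $\A$ is an $n$-angulated subcategory of $\C$, then $\add \A$ is
  thick.
\end{lemma}

\begin{proof}
  The subcategory $\add \A$ is additive, $\Sigma$-stable and closed
  under direct summands.  Let $f \colon X \to Y$ be a morphism in it.
  Choose $X',Y'$ such that $X \oplus X'$ and $Y \oplus Y'$ belong to
  $\A$, and an $n$-angle
  \begin{equation*}
    A_\bullet \colon \quad X \oplus X' \xrightarrow{\mat{f & 0\\ 0 &
        0}} Y \oplus Y' \xrightarrow{\mat{g & j}} A_3
    \xrightarrow{\alpha_3} \cdots \to \Sigma X \oplus \Sigma X'
  \end{equation*}
  with all terms in $\A$.  If $n = 3$, then the cone of $f$ is a direct
  summand of $A_3$, and we are done.  Suppose therefore that $n \geq
  4$.

  We first remove $Y'$.  By exactness, $\alpha_3 j = 0$, and there is a
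  morphism $r \colon A_3 \to Y'$ with $rg = 0$ and $rj = 1$.  The
  endomorphism $u = \mat{1-jr & j\\ r & 0}$ of $A_3 \oplus Y'$
  satisfies $u^2 = 1$.  Use it to twist the third term of $A_\bullet
  \oplus T_3(Y')$.  The second and third morphisms become
  \begin{equation*}
    u \mat{g & j\\ 0 & 0} = \mat{g & 0\\ 0 & 1} \quad \text{and} \quad
    \mat{\alpha_3 & 0\\ 0 & 1} u = \mat{\alpha_3 & 0\\ r & 0}.
  \end{equation*}
  The resulting $n$-angle is the direct sum of $T_2(Y')$ and a sequence
  \begin{equation*}
    B_\bullet \colon \quad X \oplus X' \xrightarrow{\mat{f & 0}} Y \to
    B_3 \to \cdots \to B_{n-1} \xrightarrow{\beta} B_n
    \xrightarrow{\mat{p\\ q}} \Sigma X \oplus \Sigma X',
  \end{equation*}
  where $B_4 = A_4 \oplus Y'$, and $B_i = A_i$ for the other $i \geq
  3$.  By (N1)(a), this is an $n$-angle.

  Next we remove $X'$.  By exactness, $q\beta = 0$, and there is a
  morphism $s \colon \Sigma X' \to B_n$ with $ps = 0$ and $qs = 1$.
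  Twist the last term of $B_\bullet \oplus T_{n-1}(\Sigma X')$ by the
  involution $v = \mat{1-sq & s\\ q & 0}$.  The last two morphisms
  become
  \begin{equation*}
    v \mat{\beta & 0\\ 0 & 1} = \mat{\beta & s\\ 0 & 0} \quad
    \text{and} \quad \mat{p & 0\\ q & 0} v = \mat{p & 0\\ 0 & 1},
  \end{equation*}
  while the first morphism is unchanged because $n-1 \geq 3$.  The
  resulting $n$-angle is the direct sum of $T_n(\Sigma X')$ and a
  sequence
  \begin{equation*}
    X \xrightarrow{f} Y \to \cdots \to B_{n-1} \oplus \Sigma X'
    \xrightarrow{\mat{\beta & s}} B_n \xrightarrow{p} \Sigma X.
  \end{equation*}
  This is an $n$-angle by (N1)(a), and all its terms belong to $\add
  \A$.
\end{proof}

\begin{theorem}
  \label{thm:all}
  Let $n \geq 3$ be an integer and $(\C,\Sigma)$ an $n$-angulated
  category.  For a thick subcategory $\B$ and a cofinal subgroup $H$ of
  $K_0(\B)$, let $\B_H$ be the subcategory of objects in $\B$ whose
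  class in $K_0(\B)$ lies in $H$.
  \begin{enumerate}
  \item The map $(\B,H) \mapsto \B_H$ is a bijection from the set of
    all such pairs to $\complete(\C)$.
  \item If $n \geq 4$, then a $\Sigma$-stable additive subcategory $\A$
    of $\C$ is an $n$-angulated subcategory if and only if $\Abar =
    \B_H$ for such a pair.
  \end{enumerate}
  In both cases, the pair belonging to $\A$ consists of $\B = \add \A$
  and the image of $K_0(\A)$ in $K_0(\B)$.
\end{theorem}

\begin{proof}
  Let $\B$ be thick, and $\A$ an additive subcategory of $\B$.  Then
  $\A$ is an $n$-angulated subcategory of $\B$ if and only if it is one
  of $\C$, and its complement closures in $\B$ and $\C$ agree.  By
  Lemma \ref{lem:complete}, an $n$-angulated subcategory of $\B$ is
  therefore complete in $\B$ if and only if it is complete in $\C$.
  Moreover, $\A$ is dense in $\B$ exactly when $\B = \add \A$.  So by
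  Lemma \ref{lem:thick}, every $n$-angulated subcategory of $\C$ is
  dense in precisely one thick subcategory.  Now apply Theorem
  \ref{thm:main} to each thick subcategory.
\end{proof}

\section{The even case}
\label{sec:even}
In this section we determine when the correspondence of Bergh and
Thaule holds in its original form, with all subgroups.  When it fails,
it cannot be repaired by using another group in place of $K_0(\C)$.

\begin{theorem}
  \label{thm:dichotomy}
  For an $n$-angulated category $(\C,\Sigma)$, the following are
  equivalent:
  \begin{enumerate}
  \item The map $\A \mapsto \Image K_0(\A)$ is a bijection from
    $\complete(\C) \cap \dense(\C)$ to the set of all subgroups of
    $K_0(\C)$.
  \item $K_0^+(\C) = K_0(\C)$.
  \item The poset $\complete(\C) \cap \dense(\C)$ is isomorphic to the
    poset of subgroups of some group.
  \item The poset $\complete(\C) \cap \dense(\C)$ has a minimal
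    element.
  \end{enumerate}
  For every even $n \geq 4$, there are nonzero $n$-angulated categories
  for which these conditions hold, and others for which they fail.
\end{theorem}

\begin{proof}
  By Theorem \ref{thm:main}, condition (1) says that all subgroups are
  cofinal, or equivalently that the zero subgroup is.  By Proposition
  \ref{prop:elementary}(2), this is condition (2).  It is clear that
  (1) implies (3), and that (3) implies (4).

  Suppose that (4) holds, so that there is a minimal cofinal subgroup
  $H$.  Let $F$ be the free abelian subgroup generated by a maximal
  $\Z$-linearly independent subset of $H$.  Then $H/2F$ is torsion, so
  $2F$ is cofinal by Proposition \ref{prop:elementary}(4).  Minimality
  gives $2F = F = H$.  As $F$ is free, this forces $H = 0$, and (1)
  holds.

  The last statement follows from Theorem \ref{thm:anygroup} and
  Example \ref{ex:vect}.
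\end{proof}

The failure in Example \ref{ex:vect} is not accidental.  For even $n$,
it follows from a mild bound on the growth of the morphism groups.

\begin{theorem}
  \label{thm:growth}
  Let $n \geq 4$ be an even integer, $(\C,\Sigma)$ an $n$-angulated
  category and $U$ a nonzero object.  Denote by $h_X(i)$ the length of
  the $\End_{\C}(U)$-module $\Hom_{\C}(U,\Sigma^i X)$.  Suppose that
  these lengths are finite, and that there is an integer $r \geq 0$
  such that for every object $X$ we have $h_X(i) = O(|i|^r)$ as $|i|
  \to \infty$.  Then the conditions in Theorem \ref{thm:dichotomy}
  fail.
\end{theorem}

\begin{proof}
  For $m \geq 0$, put $s_X(m) = \sum_{i=-m}^m h_X(i)$.  This is
  additive on direct sums, so it defines a homomorphism on $\Ksp(\C)$.
  Let $A_\bullet$ be an $n$-angle, and $\kappa(i)$ the length of the
  kernel of $\Hom_{\C}(U,\Sigma^i \alpha_1)$.  Since $n$ is even, the
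  long exact sequence gives
  \begin{equation*}
    \sum_{j=1}^n (-1)^{j+1} h_{A_j}(i) = \kappa(i) - \kappa(i+1).
  \end{equation*}
  It also gives $\kappa(i) \leq h_{A_1}(i)$ and $\kappa(i+1) \leq
  h_{A_n}(i)$.  Summing over $i$, we obtain
  \begin{equation*}
    \Bigl| \sum_{j=1}^n (-1)^{j+1} s_{A_j}(m) \Bigr| = |\kappa(-m) -
    \kappa(m+1)| \leq h_{A_1}(-m) + h_{A_n}(m).
  \end{equation*}

  Suppose now that $K_0^+(\C) = K_0(\C)$, and let $X$ be any object.
  There is an object $Y$ such that $\cl{X \oplus Y}$ is a finite sum of
  elements $\pm \chi(A_\bullet)$.  Let $Z$ be the direct sum of the
  objects $A_1 \oplus A_n$, one for each of these elements.  Then
  \begin{equation*}
    s_X(m) \leq s_{X \oplus Y}(m) \leq h_Z(-m) + h_Z(m) = s_Z(m) -
    s_Z(m-1)
  \end{equation*}
  for all $m \geq 1$, and so $s_Z(m) \geq s_X(1) + \cdots + s_X(m)$.
  Start with $Z_0 = U$, for which $s_U(m) \geq 1$, and iterate the
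  passage from $X$ to $Z$.  This produces objects $Z_t$ with
  $s_{Z_t}(m) \geq m^t/t!$ for all $m \geq 1$.  For $t = r+2$ we have a
  contradiction, since $s_{Z_t}(m) = O(m^{r+1})$.
\end{proof}

\begin{remark}
  Suppose that $\C$ and $\Sigma$ are linear over a field, and that $\C$
  is nonzero and Hom-finite.  The hypothesis holds with $r = 0$ if
  $\Sigma^p U \cong U$ for some $p \geq 1$, and hence if $\C$ is a
  Krull--Schmidt category with finitely many indecomposable objects.
  It also holds for the $n$-angulated cluster tilting subcategories, in
  the sense of \cite{GKO}, of the bounded derived category of a finite
  dimensional algebra of finite global dimension.  We have not been able
  to decide whether Hom-finiteness alone implies the conclusion of
  Theorem \ref{thm:growth}.
\end{remark}

By Theorem \ref{thm:main}, the poset $\complete(\C) \cap \dense(\C)$ is
determined by the group $K_0(\C)$ together with the generating
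submonoid $K_0^+(\C)$.  For even $n$, there is no constraint on this
pair.

\begin{theorem}
  \label{thm:anycone}
  Let $n \geq 4$ be an even integer, $G$ an abelian group and $P$ a
  submonoid which generates $G$ as a group.  Then there is an
  $n$-angulated category $\A$ and an isomorphism $K_0(\A) \to G$ which
  maps $K_0^+(\A)$ onto $P$.
\end{theorem}

\begin{proof}
  Let $\C$ be as in Theorem \ref{thm:anygroup}, identify $K_0(\C)$ with
  $G$, and put $\A = \{ X \in \C \mid [X] \in P \}$.  This subcategory
  is additive, and it is $\Sigma$-stable since $n$ is even.  Given $X
  \in \C$, write $[X] = p - q$ with $p,q \in P$, and choose an object
  $A$ with $[A] = q$.  Then $A$ and $X \oplus A$ belong to $\A$.  Hence
  $\Abar = \C = \A_G$.  By parts (2) and (3) of Theorem \ref{thm:main},
  the subcategory $\A$ is $n$-angulated and $K_0(\A) \to G$ is an
  isomorphism.  Its positive cone maps onto $P$, since every element of
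  $P$ is the class of an object of $\C$.
\end{proof}

\section{Higher exangulated categories}
\label{sec:exangulated}
In this section $(\C,\E,\mathfrak{s})$ is a $d$-exangulated category in
the sense of Herschend, Liu and Nakaoka \cite{HLN}, with $d \geq 1$,
and we put $n = d+2$.  We need only the following parts of the
structure.  To each extension $\delta \in \E(C,A)$ there is assigned an
equivalence class of $n$-term complexes
\begin{equation*}
  A = C_1 \to C_2 \to \cdots \to C_n = C,
\end{equation*}
under homotopy equivalences which are the identity on both end terms.
The complexes in this class \emph{realize} $\delta$, and are called
\emph{conflations}.  The complexes underlying $T_i(X)$ for $1 \leq i
\leq n-1$ are conflations, and so is the direct sum of two conflations;
see \cite[Section 2]{Haugland} and \cite[Proposition 3.2]{HLN}.

The Grothendieck group, its cofinal subgroups and complete
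subcategories are defined as before, with conflations in place of
$n$-angles.  Parts (2) and (3) of Proposition \ref{prop:elementary} and
Lemmas \ref{lem:cofinality}, \ref{lem:padding} and \ref{lem:relations}
remain valid with the same proofs, since these use nothing beyond the
facts just listed.

An additive subcategory $\A$ is \emph{extension closed} if every
$\delta \in \E(C,A)$ with $A,C \in \A$ is realized by a conflation with
all terms in $\A$.  Such a subcategory inherits a $d$-exangulated
structure \cite{Klapproth}.  As in \cite{Haugland}, a complete
subcategory is not required to be additive.  For even $d$ this makes a
difference, and cosets appear.

\begin{theorem}
  \label{thm:exangulated}
  Let $d \geq 1$ be an integer and $\C$ a $d$-exangulated category.
  \begin{enumerate}
  \item The map $H \mapsto \A_H$ is a bijection from the set of cofinal
    subgroups of $K_0(\C)$ to the set of complete and dense
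    subcategories containing $0$.  If $d$ is odd, then every complete
    and dense subcategory contains $0$.
  \item If $d$ is even, then $x + H \mapsto \{ X \in \C \mid [X] \in x
    + H \}$ is a bijection from the set of cosets of cofinal subgroups
    to the set of all complete and dense subcategories.
  \item If $d \geq 2$, then a dense additive subcategory $\A$ is
    extension closed if and only if $\Abar = \A_H$ for a cofinal
    subgroup $H$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) For cofinal $H$, the subcategory $\A_H$ is complete and dense,
  and it determines $H$ by Proposition \ref{prop:elementary}(3).  Let
  $\A$ be complete and dense with $0 \in \A$.  The conflations $T_1(X)
  \oplus T_2(Y)$ show that $\A$ is additive and that $\Abar = \A$.  By
  Lemma \ref{lem:relations}, it has the form $\A_H$ with $H$ cofinal.
  The last statement is observed in \cite{Haugland}: a dense
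  subcategory contains some object $W$, and for odd $n$ the conflation
  $T_1(W) \oplus T_3(W) \oplus \cdots \oplus T_{n-2}(W)$ has terms $W,
  \dots, W, 0$.

  (2) Let $\cS$ be the subcategory defined by a coset $x + H$, with $H$
  cofinal.  It is complete because $n$ is even, and dense by
  Proposition \ref{prop:elementary}(2).  For any $W \in \cS$ we have $x
  + H = [W] + H$ and $\A_H = \{ U \mid W \oplus U \in \cS \}$.  Hence
  $\cS$ determines the coset.

  Conversely, let $\cS$ be complete and dense, fix $W \in \cS$, and put
  $\A = \{ U \mid W \oplus U \in \cS \}$.  The conflation
  \begin{equation*}
    T_1(W) \oplus T_2(U) \oplus T_3(X) \oplus T_5(W) \oplus T_7(W)
    \oplus \cdots \oplus T_{n-1}(W),
  \end{equation*}
  in which only the first three summands occur if $n = 4$, has terms
  $W, W \oplus U, U \oplus X, X, W, \dots, W$.  So for $U \in \A$ and
  any object $X$, we have $X \in \cS$ if and only if $X \oplus U \in
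  \cS$.  It follows that $\A$ is additive and that $\Abar = \A$.
  Moreover, $\A$ is dense, since every object $W \oplus X$ is a direct
  summand of an object in $\cS$.  Choose $W'$ with $W \oplus W' \in
  \A$.  Using Lemma \ref{lem:cofinality} in the last step, we get
  \begin{equation*}
    X \in \cS \iff X \oplus W \oplus W' \in \cS \iff X \oplus W' \in \A
    \iff \cl{X} \in \cl{W} + L(\A).
  \end{equation*}
  By Lemma \ref{lem:padding}(1) and completeness, every Euler relation
  is that of a conflation with all terms in $\cS$.  As $n$ is even, it
  lies in $L(\A)$.  Thus $L(\A)$ is the full preimage of its image $H$
  in $K_0(\C)$.  This subgroup is cofinal, and $\cS$ is the subcategory
  defined by $[W] + H$.

  (3) By Lemma \ref{lem:relations}, we must show that $\A$ is extension
  closed if and only if $R(\C) \subseteq L(\A)$.  Suppose that $\A$ is
  extension closed, and let $C_\bullet$ be a conflation.  After adding
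  suitable conflations $T_1(X)$ and $T_{n-1}(Y)$, we may assume that
  its end terms belong to $\A$.  It is then homotopy equivalent to a
  conflation $A_\bullet$ with all terms in $\A$.  The mapping cone of a
  homotopy equivalence is contractible, so $\chi(C_\bullet) =
  \chi(A_\bullet) \in L(\A)$ by Lemma \ref{lem:contractible}.

  Conversely, suppose that $R(\C) \subseteq L(\A)$, and let $C_\bullet$
  realize an extension $\delta$ with end terms in $\A$.  Since $n \geq
  4$, Lemma \ref{lem:padding}(2) applies with $k = 2$ and $l = n-1$,
  and gives a conflation with all terms in $\A$.  The summands which
  were added are contractible and have zero end terms, so this
  conflation also realizes $\delta$.
\end{proof}

\begin{remark}
  For $d = 1$, part (1) is due to Enomoto and Saito \cite[Section
  3]{EnomotoSaito}.  Suppose that $d$ is odd and that $\mathcal{G}$ is
  a $d$-generator, so that every object $X$ admits a conflation $X' \to
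  G_1 \to \cdots \to G_d \to X$ with all $G_i \in \mathcal{G}$.  Then
  $[X \oplus X']$ is an alternating sum of the $[G_i]$, and every
  subgroup containing the image of $\mathcal{G}$ is cofinal.  The same
  holds for a $d$-cogenerator.  Hence part (1) contains \cite[Theorem
  5.1]{Haugland}.
\end{remark}

\section{Tensor $n$-angulated categories}
\label{sec:tensor}
In this last section we extend \cite[Theorem 5.2]{BerghThaule} to all
$n$.  Let $(\C,\Sigma)$ be a tensor $n$-angulated category, as defined
in \cite[Section 5]{BerghThaule}.  We use only that $\C$ has an
additive symmetric monoidal structure $\otimes$, with unit $I$, such
that tensoring with an object takes $n$-angles to $n$-angles.  Then
$\Ksp(\C)$ is a commutative ring in which $R(\C)$ is an ideal.  So for
every $n$, the group $K_0(\C)$ is a commutative ring with $[X][Y] = [X
\otimes Y]$ and $1 = [I]$.

An $n$-angulated subcategory $\A$ is a \emph{tensor ideal} if $X
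\otimes A \in \A$ for all $X \in \C$ and $A \in \A$.  It is
\emph{prime} if, in addition, $\A \neq \C$, and $X \otimes Y \in \A$
implies that $X$ or $Y$ belongs to $\A$.

\begin{theorem}
  \label{thm:tensor}
  Let $n \geq 3$ be an integer and $(\C,\Sigma)$ a tensor $n$-angulated
  category.  Under the bijection in Theorem \ref{thm:main}(1), the
  complete and dense tensor ideals of $\C$ correspond to the ideals of
  $K_0(\C)$ which meet $1 + K_0^+(\C)$.  Such a tensor ideal is prime
  if and only if the corresponding ideal is prime.
\end{theorem}

\begin{proof}
  A cofinal subgroup contains $[I \oplus Y] = 1 + [Y]$ for some $Y$.
  Conversely, an ideal containing $1 + [Y]$ contains $[X \oplus (X
  \otimes Y)]$ for every $X$, and so it is cofinal.  The ideals in the
  statement are therefore precisely the cofinal ones.

  Let $H$ be a cofinal subgroup.  If $H$ is an ideal, then clearly
  $\A_H$ is a tensor ideal.  If $\A_H$ is a tensor ideal, then $[X][A]
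  \in H$ for all $X \in \C$ and $A \in \A_H$.  The classes $[X]$
  generate the group $K_0(\C)$, and the classes $[A]$ generate $H$ by
  Proposition \ref{prop:elementary}(3).  Hence $H$ is an ideal.

  Finally, let $H$ be a cofinal ideal.  By Proposition
  \ref{prop:elementary}(2), every element of the ring $K_0(\C)/H$ is
  represented by an object, and the objects representing zero are those
  in $\A_H$.  So this ring is an integral domain if and only if $\A_H$
  is prime.
\end{proof}

\begin{thebibliography}{GKO}
\bibitem[AGP]{AGP}P.\ Ara, K.R.\ Goodearl, E.\ Pardo, \emph{$K_0$ of
    purely infinite simple regular rings}, $K$-Theory \textbf{26}
  (2002), 69--100.
\bibitem[BeT]{BerghThaule}P.A.\ Bergh, M.\ Thaule, \emph{The
    Grothendieck group of an $n$-angulated category}, J.\ Pure Appl.\
  Algebra \textbf{218} (2014), 354--366, arXiv:1205.5697.
\bibitem[EnS]{EnomotoSaito}H.\ Enomoto, S.\ Saito, \emph{Grothendieck
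    monoids of extriangulated categories}, arXiv:2208.02928.
\bibitem[GKO]{GKO}C.\ Geiss, B.\ Keller, S.\ Oppermann,
  \emph{$n$-angulated categories}, J.\ Reine Angew.\ Math.\
  \textbf{675} (2013), 101--120.
\bibitem[Hau]{Haugland}J.\ Haugland, \emph{The Grothendieck group of an
    $n$-exangulated category}, Appl.\ Categ.\ Structures \textbf{29}
  (2021), 431--446, arXiv:1912.04328.
\bibitem[Hel]{Heller}A.\ Heller, \emph{Stable homotopy categories},
  Bull.\ Amer.\ Math.\ Soc.\ \textbf{74} (1968), 28--63.
\bibitem[HLN]{HLN}M.\ Herschend, Y.\ Liu, H.\ Nakaoka,
  \emph{$n$-exangulated categories (I): Definitions and fundamental
    properties}, J.\ Algebra \textbf{570} (2021), 531--586.
\bibitem[Kla]{Klapproth}C.\ Klapproth, \emph{$n$-extension closed
    subcategories of $n$-exangulated categories}, arXiv:2209.01128.
\bibitem[Lin]{Lin}Z.\ Lin, \emph{Idempotent completion of $n$-angulated
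    categories}, arXiv:1701.04223.
\bibitem[Mat]{Matsui}H.\ Matsui, \emph{Classifying dense (co)resolving
    subcategories of exact categories via Grothendieck groups},
  arXiv:1608.00914.
\bibitem[Tho]{Thomason}R.W.\ Thomason, \emph{The classification of
    triangulated subcategories}, Compositio Math.\ \textbf{105} (1997),
  1--27.
\bibitem[ZhZ]{ZhuZhuang}B.\ Zhu, X.\ Zhuang, \emph{Grothendieck groups
    in extriangulated categories}, J.\ Algebra \textbf{574} (2021),
  206--232.
\end{thebibliography}

\end{document}
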